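\documentclass[onecolumn,showkeys,pre]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{On the optimal cost of sampling path integrals in many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to subpolynomial factors, the number of calls to the potential needed to draw one path from the Feynman-Kac distribution of a system with $d$ degrees of freedom. The potential has bounded second derivatives and need not be convex, the imaginary time is at most the inverse of the largest frequency, and the endpoints are on the thermal scale. An independent path with total variation error $\epsilon$ can be drawn with $d^{1/3}(d/\epsilon)^{o(1)}$ calls, however many path variables are requested. Every algorithm needs on the order of $d^{1/3}$ calls, and every discretization of the action with fixed nodes and positive weights, of any order, needs on the order of $d^{1/2}$ nodes. The optimal exponent is attained by a primitive Lie-Trotter product with randomly placed time slices, joined by Brownian bridges that are bent by the local force. A rejection step removes the discretization error. For strongly convex potentials, the method samples thermal equilibrium at every temperature, at a cost nearly linear in the inverse temperature.
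\end{abstract}
\keywords{path integrals, L\'evy-Ciesielski, random time slices, optimal sampling}
\maketitle

\section{Introduction}

The cost of a path integral simulation is usually measured in calls to the potential. Predescu \cite{Pre} showed that the L\'evy-Ciesielski representation updates $n$ path variables with $n\log_2 n$ calls, where most normal mode representations take $n^2$. For a short-time approximation of order $\nu$ \cite{Pre04}, he estimated the cost of computing an average to within $\epsilon$ as
\begin{equation}\label{eq:old}
\mathrm{Cost}\propto \epsilon^{-2-1/\nu}\log_2(1/\epsilon).
\end{equation}
This estimate presumes that a bounded number of sweeps decorrelates the path. It also leaves open how the prefactor grows with the number $d$ of degrees of freedom.

Much has since been learned about the dependence on $n$ and $\epsilon$. Preconditioned samplers relax at rates independent of $n$ \cite{Hai14,Ye23}, though each step evaluates the whole action. Multilevel Monte Carlo can bring the exponent of $1/\epsilon$ down to $2$ \cite{Jan20}, and randomized product formulas reduce the Trotter error \cite{Mar26}. Poisson estimators \cite{Wag87}, exact bridge algorithms \cite{Bes06,Bla26}, and subsampling in the Schauder basis \cite{Bie21} avoid quadrature of the action altogether. To our knowledge, none of these works determines how the cost of an accurate, independent path depends on $d$.

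For classical systems that question now has an answer. A well-conditioned log-concave distribution can be sampled with $(d/\epsilon)^{o(1)}$ force evaluations \cite{OAI26,Guo26}, or with $d^{1/5}$ times a power of $\log(d/\epsilon)$ \cite{Che26c}. The best lower bound we know of is subpolynomial \cite{Zho26}. These samplers apply to a discretized path, but each force evaluation then costs one call per time slice. In the present work, we show that for paths with given endpoints the optimal cost is
\begin{equation}\label{eq:new}
\text{Cost per independent path}=d^{1/3+o(1)},
\end{equation}
with no dependence on $n$ and a subpolynomial dependence on $1/\epsilon$.

In Section~II, we prove the lower bound in Eq.~(\ref{eq:new}) for all adaptive randomized algorithms. We also show that discretizations of the type used in Ref.~\onlinecite{Pre} need on the order of $d^{1/2}$ nodes, so that in the worst case a single sweep already costs more than Eq.~(\ref{eq:new}). In Section~III, we prove the upper bound. The main estimate is that $M$ random slices approximate the path distribution with relative entropy of order $d/M^3$, up to a logarithm. Path sampling thereby reduces to drawing a bounded expected number of classical samples. In Section~IV, we apply the result to thermal equilibrium at arbitrary temperature. The Appendix contains the moment estimates.

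Several tools are borrowed. Stratified quadrature \cite{Hab66} and lower bounds from bumps with hidden signs \cite{Nov88} are classical. Their rate $M^{-3/2}$ also governs the simulation of Langevin dynamics \cite{She19,Cao21}, and the exponent $1/3$ appears in the exact Langevin sampler of Ref.~\onlinecite{Che26b}. In those problems the drift is available, whereas the drift of a Feynman-Kac path is itself a path integral. Our acceptance rule is the Poisson rule of Refs.~\onlinecite{Bes06,Che26a}, applied to a pair of proposals as in Ref.~\onlinecite{Fan23}.

\section{Considerations on the least number of calls to the potential}

In this section, we fix the setting and prove the two lower bounds.

Let the particles have mass $m_0$ and let $V\in C^2(\R^d)$ satisfy $\|\nabla^2V\|\le m_0\omega^2$. Put $\sigma=(\hbar^2\beta/m_0)^{1/2}$ and $U(y)=\beta V(\sigma y)$. Until Section~IV we assume $\beta\hbar\omega\le1$, so that $\|\nabla^2U\|\le1$. The distribution underlying the density matrix element between $\sigma x$ and $\sigma x'$ is
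\begin{equation}\label{eq:pi}
\pi(dX)\propto\exp\left[-\int_0^1U(X_t)\,dt\right]P(dX),
\end{equation}
where $P$ is the law of the Brownian bridge from $x$ to $x'$. A \emph{call} returns $U(y)$ and $\nabla U(y)$ at one point $y\in\R^d$. We count only calls. Errors are measured in total variation distance. The letters $C,c$ denote positive universal constants, and $\asymp$ denotes equality up to such constants.

By \emph{normal coordinates} we mean the independent standard Gaussian coefficients $a$ of the L\'evy-Ciesielski series \cite{Pre03}, or their analogue for finitely many times. A change $a'$ of these coordinates displaces the path by a function $k$ with $\int|\dot k|^2dt=|a'|^2$. Hence
\begin{equation}\label{eq:lip}
|k(t)|^2\le t(1-t)|a'|^2,\qquad |k(t)-k(s)|^2\le|t-s|\,|a'|^2 .
\end{equation}
We use the Talagrand and logarithmic Sobolev inequalities \cite{BGL}. If $\mu\propto e^{-F}$ with $\nabla^2F\succeq\alpha>0$, then for every probability measure $\mu'$,
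\begin{equation}\label{eq:lsi}
\frac\alpha2W_2(\mu',\mu)^2\le\KL(\mu'|\mu)\le\frac1{2\alpha}I(\mu'|\mu),\qquad I(\mu'|\mu)=\E_{\mu'}\left|\nabla\log\frac{d\mu'}{d\mu}\right|^2 .
\end{equation}
Here $W_2$ is the quadratic Wasserstein distance and $\KL$ is the relative entropy. The inequalities do not involve the dimension and extend to infinite series by truncation.

For $x=x'=0$, a \emph{fixed-node scheme} consists of weights $w_1,\ldots,w_M\ge0$ of sum at most $1$ and jointly Gaussian centered vectors $\Gamma_0,\ldots,\Gamma_M\in\R^d$, all chosen independently of $U$. The $d$ coordinates of the family are independent and identically distributed, with variances at most $1$. The scheme approximates $X_{1/2}$ by $\Gamma_0$ under the weight $\exp[-\sum_iw_iU(\Gamma_i)]$. The primitive Lie-Trotter product and the fourth-order scheme of Ref.~\onlinecite{Pre} have this form.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $d$ be large and $x=x'=0$. Consider the smooth potentials with $1/2\preceq\nabla^2U\preceq1$ and minimum at the origin.}

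\emph{(a) An algorithm that samples $X_{1/2}$ with error at most $1/2$ for all of them makes at least $cd^{1/3}$ calls in expectation for some of them.}

\emph{(b) A fixed-node scheme with error at most $1/4$ for all of them has $M\ge cd^{1/2}$.}
\medskip

The reason is that the distance of the path from the origin grows almost deterministically to order $\sqrt d$. The path therefore crosses many spherical shells, and each shell can hide a force.

To construct the potentials, start from $U_0(y)=\frac38|y|^2$ and put $\lambda=\sqrt3/2$. The corresponding measure $\pi_0$ is Gaussian, with independent coordinates of covariance
\[
G(t,u)=\frac{\sinh[\lambda\min(t,u)]\,\sinh[\lambda(1-\max(t,u))]}{\lambda\sinh\lambda}.
\]
Write $y=(y_1,z)$ with $z\in\R^{d-1}$, and let $r(t)=[(d-1)G(t,t)]^{1/2}$. This function is symmetric about $1/2$, increases on $[0,1/2]$, and has $r'\asymp\sqrt d$ on $[1/8,1/4]$. Divide $[r(1/8),r(1/4)]$ into $J$ intervals of length $2\ell$ and centers $r_j$, so that $\ell\asymp\sqrt d/J$. Fix a smooth $\chi$ with compact support in $(-1,1)$, with $0\le\chi\le1$ and $\chi(0)=1$. For $s\in\{-1,0,1\}^J$, set
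\begin{equation}\label{eq:hard}
U_s=U_0+P_s,\qquad P_s(y)=\gamma\ell\,y_1\chi(y_1/\ell)\sum_{j=1}^Js_j\,\chi\!\left(\frac{|z|-r_j}{\ell}\right).
\end{equation}
The terms have disjoint supports, on which $|z|\ge c\ell$. Thus $\|\nabla^2P_s\|\le C\gamma$, and $U_s$ belongs to the stated class when the constant $\gamma$ is small. Let $\pi_s$ be its path distribution.

At a point with $y_1=0$ and $|z|=r(t)$ we have $\nabla P_s=f_s(t)e_1$, where $f_s(t)=\gamma\ell\sum_js_j\chi[(r(t)-r_j)/\ell]$. The linear response to this force is
\[
m_s(t)=-\int_0^1G(t,u)f_s(u)\,du=-\gamma\ell\sum_js_jc_j(t),\qquad c_j(t)=\int_0^1G(t,u)\,\chi\!\left(\frac{r(u)-r_j}\ell\right)du .
\]
The last factor is supported in $[1/8,7/8]$ and has integral $\asymp1/J$. Consequently,
\begin{equation}\label{eq:cj}
c_j(1/2)\ge c/J,\qquad c_j(0)=0,\qquad |c_j'|\le C/J .
\end{equation}
We claim that
\begin{equation}\label{eq:resp}
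\E_{\pi_s}\left|e_1\cdot X_{1/2}-m_s(1/2)\right|\le C\left(1+\gamma\max|m_s|\right).
\end{equation}
Let $\mu'$ be $\pi_0$ translated by $m_se_1$. Up to a constant, $\log(d\mu'/d\pi_s)=\int[P_s(X_t)-f_s(t)\,e_1\cdot X_t]dt$. Write $X_t=(Y_t,Z_t)$. Equation~(\ref{eq:lip}) and the bound on $\nabla^2P_s$ give
\[
I(\mu'|\pi_s)\le\int_0^1\E_{\mu'}|\nabla P_s(X_t)-f_s(t)e_1|^2dt\le C\gamma^2\int_0^1\E_{\mu'}\left[Y_t^2+(|Z_t|-r(t))^2\right]dt .
\]
A centered isotropic Gaussian vector $Z$ of coordinate variance $v$, with $r^2=\E|Z|^2$, satisfies
\begin{equation}\label{eq:shell}
\E(|Z|-r)^2\le\mathrm{Var}(|Z|^2)/r^2=2v .
\end{equation}
Hence $I(\mu'|\pi_s)\le C\gamma^2(1+\max|m_s|^2)$. Since $U_s$ is convex, Eq.~(\ref{eq:lsi}) applies with $\alpha=1$ in normal coordinates and bounds $W_2(\mu',\pi_s)^2$ by the same quantity. Under $\mu'$, the variable $Y_{1/2}-m_s(1/2)$ is centered with variance at most $1/4$. Equation~(\ref{eq:resp}) follows.

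To prove (a), draw $s$ uniformly from $\{-1,1\}^J$ and put $S=\gamma\ell/\sqrt J\asymp\gamma\sqrt d\,J^{-3/2}$. By Eq.~(\ref{eq:cj}), $\E_s\max|m_s|\le\int(\E_s|m_s'|^2)^{1/2}dt\le CS$. Markov's inequality and Eq.~(\ref{eq:resp}) then show that, for some $b=C(1+\gamma S)$, the event $|y_1-m_s(1/2)|\le b$ has average probability at least $0.9$ for the exact midpoint. For the output of the algorithm, it must have average probability at least $0.4$.

Suppose the expected number of calls is at most $J/20$ for every $s$. With probability at least $0.9$, at most $J/2$ calls are made. Each answer depends on at most one sign, which we reveal. Given the revealed signs and the internal randomness of the algorithm, the output is fixed and the other signs are independent and uniform. At least $J/2$ of them enter $m_s(1/2)$, with coefficients of size at least $cS/\sqrt J$. By the Littlewood-Offord inequality \cite{Erd45}, a sum of $k$ random signs with coefficients of size at least $a$ falls in an open interval of length $2a$ with probability at most $k^{-1/2}$. The event therefore has probability at most
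\[
0.1+C\left(J^{-1/2}+b/S\right)\le0.1+C\left(J^{-1/2}+S^{-1}+\gamma\right).
\]
Choose $\gamma$ small, and then $J=\lfloor c'd^{1/3}\rfloor$ with $c'$ so small that $S$ is large. For large $d$ the bound is below $0.4$, a contradiction.

To prove (b), let $q_s$ be the distribution of the scheme for $U_s$. Under $q_0$, each $\Gamma_i=(Y_i,Z_i)$ is a centered isotropic Gaussian vector of coordinate variance $v_i\le1$. Put $\tilde r_i=[(d-1)v_i]^{1/2}$ and take $J=2M$. At least $M$ of the open intervals $(r_j-\ell,r_j+\ell)$ contain none of $\tilde r_1,\ldots,\tilde r_M$. Set $s_j=1$ for these and $s_j=0$ for the others.

Then $\nabla P_s$ vanishes where $|z|=\tilde r_i$, so $|\nabla P_s(\Gamma_i)|\le C\gamma\,\big||Z_i|-\tilde r_i\big|$. By Eq.~(\ref{eq:shell}), $I(q_0|q_s)\le C\gamma^2$ in standard Gaussian coordinates for the $\Gamma_i$. Equation~(\ref{eq:lsi}) and Pinsker's inequality give $q_s(Y_0<0)\le1/2+C\gamma$. On the other hand, $m_s(1/2)\le-c\gamma\ell$ and $\max|m_s|\le C\gamma\ell$, so Eq.~(\ref{eq:resp}) gives
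\[
\pi_s(e_1\cdot X_{1/2}<0)\ge1-C\left[\gamma+(\gamma\ell)^{-1}\right].
\]
If $\gamma$ is small and $M\le c'\sqrt d$ with $c'$ small, the two probabilities differ by more than $1/4$. This completes the proof.

\section{Efficiency of path sampling with random time slices}

In this section, we show that the exponent $1/3$ is attained. The potential need not be convex. The endpoints enter through
\begin{equation}\label{eq:K}
K=\sqrt d+|x'-x|+|\nabla U(x)| .
\end{equation}
We say that they are on the thermal scale when $K=O(\sqrt d)$. In Theorem~1, $K=\sqrt d$.

Let $Q(n,\epsilon)$ be an expected number of gradient evaluations that suffices to sample, with error $\epsilon<1/4$, any density $e^{-F}$ on $\R^n$ with $3/4\preceq\nabla^2F\preceq5/4$, given a point where $|\nabla F|\le1/2$. Theorem~1 of Ref.~\onlinecite{Guo26}, which builds on Ref.~\onlinecite{OAI26}, and Theorem~1.1 of Ref.~\onlinecite{Che26c} give, respectively,
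\begin{equation}\label{eq:Q}
Q(n,\epsilon)\le C_\zeta(n+1/\epsilon)^\zeta\ \text{ for every }\zeta>0,\qquad Q(n,\epsilon)\le Cn^{1/5}\log^7(n/\epsilon),
\end{equation}
for $n\ge2$. Here $C_\zeta$ depends only on $\zeta$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\|\nabla^2U\|\le1$, $0<\epsilon<1/4$, and $M=\lceil CK^{2/3}\log^{3/2}(K/\epsilon)\rceil$. A continuous path whose law is within $\epsilon$ of $\pi$ can be drawn with at most $CM[Q(Md,c\epsilon)+\log(2K)]$ calls in expectation. By Eq.~(\ref{eq:Q}), the cost can be made at most}
\begin{equation}\label{eq:main}
C_\zeta K^{2/3}(K/\epsilon)^\zeta\qquad\text{or}\qquad CK^{4/5}d^{1/5}\log^9(K/\epsilon).
\end{equation}
\emph{The path is returned as a finite skeleton, which can be refined at any further times without additional calls.}
\medskip

On the thermal scale, the first bound is $d^{1/3}(d/\epsilon)^{o(1)}$ and matches Theorem~1(a). The second is $d^{3/5}$ times a power of $\log(d/\epsilon)$. In the first subsection we construct a proposal distribution and estimate its error. In the second we remove that error.

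\subsection{Lie-Trotter products on a random grid}

Let $M\ge3$, $h=1/M$, and $I_j=[(j-1)h,jh]$. Draw $t_j$ uniformly and independently in $I_j$ for $1\le j\le M$, and put $t_0=0$ and $t_{M+1}=1$. The gaps $\delta_i=t_{i+1}-t_i$ are at most $2h$. Denote the trapezoidal rule on this grid by
\[
T[f]=\sum_{i=0}^M\frac{\delta_i}2\,[f(t_i)+f(t_{i+1})].
\]
For a given grid, the proposal $q$ is built in two steps. First, the beads $X_{t_1},\ldots,X_{t_M}$ are drawn from the free bridge distribution weighted by $\exp\{-T[U(X)]\}$. Second, with $g_i=\nabla U(X_{t_i})$, the path on $[t_i,t_{i+1}]$ is
\begin{equation}\label{eq:bent}
X_t=\bar X_t-\tfrac12(t-t_i)(t_{i+1}-t)\,g_i+B^{(i)}_t .
\end{equation}
Here $\bar X$ interpolates the beads linearly, and the $B^{(i)}$ are independent Brownian bridges that vanish at both ends.

By the Cameron-Martin formula, Eq.~(\ref{eq:bent}) has density $\exp[-g_i\cdot\int(X_t-\bar X_t)dt-\delta_i^3|g_i|^2/24]$ with respect to the free bridge on the same interval. Write $g_t=g_i$ for $t_i\le t<t_{i+1}$, and define
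\[
\rho_t=U(X_t)-\int_0^tg_s\cdot dX_s,\qquad N=\frac1{24}\sum_{i=0}^M\delta_i^3|g_i|^2 .
\]
The integral in $\rho_t$ is a finite sum of increments. Comparison with Eq.~(\ref{eq:pi}) gives
\begin{equation}\label{eq:D}
\frac{d\pi}{dq}\propto e^{-D},\qquad D=\int_0^1\rho_t\,dt-T[\rho]-N .
\end{equation}
With a second, independent set of uniform points $u_j\in I_j$, the quantity
\begin{equation}\label{eq:Dhat}
\hat D=h\sum_{j=1}^M\rho_{u_j}-T[\rho]-N
\end{equation}
is an unbiased estimator of $D$ for each path. It takes $O(M)$ calls.

Let $X$ have law $\pi$ and be independent of both grids. For a quantity $Y$, write $Y^\circ=Y-\E_\pi Y$, where the mean is taken at fixed grids. Let $\|\cdot\|_p$ be the $L^p$ norm over the path and the grids. The main estimate is that, for all $p\ge2$,
\begin{equation}\label{eq:key}
\|D^\circ\|_p+\|\hat D^\circ\|_p\le Cp\,\eta,\qquad \eta=\left(KM^{-3/2}+M^{-1}\right)\sqrt{\log M}.
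\end{equation}
In particular, $\KL(\pi|q)=\log\E_\pi e^{D^\circ}$ has grid average at most $C\eta^2$ when $\eta\le c$. For $K\asymp\sqrt d$ and $M\le d$, this is of order $(d/M^3)\log M$.

In proving Eq.~(\ref{eq:key}) we may assume that $U$ is smooth, with bounded derivatives of order two and higher. Indeed, mollification preserves the Hessian bound and approximates $U$ and $\nabla U$ uniformly. The Appendix shows that under $\pi$, for a Brownian motion $W$,
\begin{equation}\label{eq:sde}
dX_t=b_t\,dt+dW_t,\qquad db_t=\nabla U(X_t)\,dt+H_t\,dW_t,\qquad\|H_t\|\le\frac2{1-t}.
\end{equation}
With $R_p=\sqrt p\,(K+\sqrt p)$, it also shows that
\begin{gather}
\|\nabla U(X_t)\|_p+\sqrt{1-t}\,\|b_t\|_p+|t-s|^{-1/2}\|X_t-X_s\|_p\le C(K+\sqrt p),\label{eq:m1}\\
\|[\nabla U(X_s)\cdot\nabla U(X_t)]^\circ\|_p+\sqrt{1-t}\,\|[\nabla U(X_s)\cdot b_t]^\circ\|_p+\|[\Delta U(X_t)]^\circ\|_p\le CR_p .\label{eq:m2}
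\end{gather}
Since $K\ge1$, we have $h^{3/2}R_p\le2p\eta$.

Integration by parts expresses both quadrature errors as integrals against $d\rho$:
\[
\int_0^1\rho_t\,dt-T[\rho]=\int_0^1\phi\,d\rho,\qquad h\sum_j\rho_{u_j}-\int_0^1\rho_t\,dt=\int_0^1\psi\,d\rho .
\]
Here $\phi(t)=(t_i+t_{i+1})/2-t$ on $[t_i,t_{i+1})$, and $\psi(t)=h\mathbf 1_{\{t<u_j\}}-(jh-t)$ on $I_j$. Both are bounded by $h$. It\^o's formula gives
\begin{equation}\label{eq:ito}
d\rho_t=[\nabla U(X_t)-g_t]\cdot dW_t+(A_t-g_t\cdot b_t)\,dt,\qquad A_t=\nabla U(X_t)\cdot b_t+\tfrac12\Delta U(X_t).
\end{equation}
We estimate the resulting terms in three groups.

\emph{The stochastic integrals.} For adapted $Y$, the Burkholder-Davis-Gundy inequality with its sharp growth in $p$ \cite{Car91} gives
\begin{equation}\label{eq:bdg}
\left\|\int Y_t\cdot dW_t\right\|_p\le C\sqrt p\left(\int\|Y_t\|_p^2\,dt\right)^{1/2}.
\end{equation}
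By Eq.~(\ref{eq:m1}), $\|\nabla U(X_t)-g_t\|_p\le C\sqrt h\,(K+\sqrt p)$. The first term of Eq.~(\ref{eq:ito}), integrated against $\phi$ or $\psi$, is therefore centered and has norm at most $Ch^{3/2}R_p$.

\emph{The terms that cancel because the grids are random.} Let $\theta$ be $\phi$ or $\psi$. Let $Y_t$ be a process independent of $\theta$, with $\|Y_t\|_p\le CR_p(1-t)^{-1/2}$. We claim that
\begin{equation}\label{eq:cancel}
\left\|\int_0^1\theta(t)Y_t\,dt\right\|_p\le Cp\,\eta .
\end{equation}
The function $\psi$ has mean zero at each $t$, and its restrictions to different $I_j$ are independent. For $\phi$, take $t\in I_j$ with $2\le j\le M-1$. Let $\bar t$ be the center of $I_j$, and let $\varpi=1/2+(t-\bar t)/h$ be the probability that $t_j<t$. The two grid points enclosing $t$ have a sum of mean
\[
\E t_j+\varpi\,\E t_{j+1}+(1-\varpi)\,\E t_{j-1}=2\bar t+(2\varpi-1)h=2t .
\]
Thus $\E\phi(t)=0$. Moreover, $\phi$ on $I_j$ depends only on $t_{j-1},t_j,t_{j+1}$.

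Given $Y$, the integrals of $\theta Y$ over $I_2,\ldots,I_{M-1}$ therefore split, according to $j$ modulo $3$, into three families of independent centered variables. The integral over $I_j$ is bounded by $z_j=h\int_{I_j}|Y_t|dt$, and
\[
\|z_j\|_p\le Ch^{3/2}R_p\,(M+1-j)^{-1/2}.
\]
The two end cells contribute at most $Ch^{3/2}R_p$. For the other cells, Hoeffding's inequality, applied conditionally on $Y$, gives the bound $C\sqrt p\,(\sum_j\|z_j\|_p^2)^{1/2}\le Ch\sqrt{ph}\,R_p\sqrt{\log M}$. The triangle inequality gives the alternative bound $ChR_p$. Since
\[
hR_p\min(\sqrt{ph},1)\le p\,(Kh^{3/2}+h),
\]
Eq.~(\ref{eq:cancel}) follows. By Eq.~(\ref{eq:m2}), it applies to $\theta=\phi$ with $Y=A^\circ$, and to $\theta=\psi$ with $Y=(A-g\cdot b)^\circ$.

\emph{The remaining terms.} Equation~(\ref{eq:cancel}) does not cover $\int\phi\,g\cdot b\,dt$, because $g$ and $\phi$ depend on the same grid. We use instead that $\phi$ integrates to zero on each gap. Put $\Theta(t)=-(t-t_i)(t_{i+1}-t)/2$ on $[t_i,t_{i+1}]$. Then $\Theta'=-\phi$ and $|\Theta(t)|\le\min[h^2,h(1-t)]$. Integrating by parts on each gap and using Eq.~(\ref{eq:sde}), we find
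\[
\int_0^1\phi\,g_t\cdot b_t\,dt=\int_0^1\Theta\,g_t\cdot\nabla U(X_t)\,dt+\int_0^1\Theta\,g_t\cdot H_t\,dW_t .
\]
The boundary term at $t=1$ vanishes by Eq.~(\ref{eq:m1}). Since $\int\Theta^2(1-t)^{-2}dt\le Ch^3$, Eq.~(\ref{eq:bdg}) bounds the second integral by $Ch^{3/2}R_p$. By Eq.~(\ref{eq:m2}), the centered first integral and $N^\circ$ each have norm at most $Ch^2R_p$.

These three groups account for all terms of $D^\circ$ and $\hat D^\circ$. Equation~(\ref{eq:key}) is proved.

\subsection{Removal of the discretization error}

The algorithm of Theorem~2 draws the grid $t_1,\ldots,t_M$ once and repeats the following trial until it accepts.
\begin{enumerate}
\item Draw two independent paths $X$ and $X'$ from $q$.
\item Draw a Poisson integer $k$ of mean $2$. For each $l=1,\ldots,k$, draw fresh points $u_j$ and compute $\xi_l=\hat D(X')-\hat D(X)$, using the same points for both paths. Let $\bar\xi_l$ be $\xi_l$ clipped to $[-1,1]$.
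\item Accept $X$ with probability $\prod_{l=1}^k(1+\bar\xi_l)/2$.
\end{enumerate}
Only finitely many values of each path are inspected. They are generated as needed by L\'evy's construction of the bridges in Eq.~(\ref{eq:bent}). The same construction later refines the accepted path without calling $U$.

Given the grid and the two paths, the acceptance probability is $e^{w-1}$, where $w=\E_u\bar\xi\in[-1,1]$. It is never less than $e^{-2}$. Without clipping, $w$ would be replaced by $w^*=\E_u\xi=D(X')-D(X)$.

By Eq.~(\ref{eq:D}), the measure $e^{w^*}q(dX)q(dX')$ has $X$ marginal proportional to $\pi$. Its mass is $\E_qe^{D}\,\E_qe^{-D}\ge1$. At a fixed grid, the law of the accepted path is thus within $\E_{q\otimes q}|e^w-e^{w^*}|$ of $\pi$. Now
\[
|e^w-e^{w^*}|\le e^{1+|w^*|}\,\E_u(|\xi|-1)_+,\qquad \frac{dq}{d\pi}=\frac{e^{D^\circ}}{\E_\pi e^{D^\circ}}\le e^{D^\circ}.
\]
After averaging over the grid, the error is at most
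\begin{equation}\label{eq:err}
\E\left\{\exp\left[1+2|D^\circ(X)|+2|D^\circ(X')|\right](|\xi|-1)_+\right\},
\end{equation}
where $X$ and $X'$ are now independent with law $\pi$. The centering constants cancel in $\xi=\hat D^\circ(X')-\hat D^\circ(X)$, which is the reason for using two paths. By Eq.~(\ref{eq:key}), both $\E\exp(c|D^\circ|/\eta)$ and $\E\exp(c|\xi|/\eta)$ are at most $2$. For small $\eta$, the Cauchy-Schwarz inequality then bounds Eq.~(\ref{eq:err}) by $Ce^{-c/\eta}$. With $M$ as in Theorem~2, this is at most $\epsilon/2$.

It remains to draw the beads. In normal coordinates $a\in\R^{Md}$ their density is proportional to $e^{-F}$, with $F=|a|^2/2+T[U(X)]$. The trapezoidal weights are positive and sum to $1$, so Eq.~(\ref{eq:lip}) gives $3/4\preceq\nabla^2F\preceq5/4$ and $|\nabla F(0)|\le K/2$. One evaluation of $\nabla F$ takes $M$ calls. The iteration $a\mapsto a-\nabla F(a)$ reduces $|\nabla F|$ by a factor of at least $4$, so it reaches $|\nabla F|\le1/2$ in $O(\log 2K)$ steps. Each set of beads then costs $MQ(Md,c\epsilon)$ calls, with error $c\epsilon$.

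Because the acceptance probability is at least $e^{-2}$, this error changes the law of the accepted path by at most $\epsilon/2$ when $c$ is small. The expected number of trials is at most $e^2$, and step 2 takes $O(M)$ calls on average. This proves the first bound of Theorem~2. Equation~(\ref{eq:main}) follows from Eq.~(\ref{eq:Q}) and $d\le K^2$.

\section{An application to thermal equilibrium at arbitrary temperature}

For any potential with bounded Hessian, Theorem~2 performs the heat-bath update of a path segment of duration $1/\omega$. In this section, we show that for strongly convex potentials such updates reach thermal equilibrium at a cost nearly linear in $\beta$.

Assume $0\prec m_0\omega_0^2\preceq\nabla^2V\preceq m_0\omega^2$, with known minimizer $0$ and $V(0)=0$. Let
\[
L=\lceil\beta\hbar\omega\rceil,\qquad\kappa=\left(\frac L{\beta\hbar\omega_0}\right)^2 .
\]
When $\beta\hbar\omega\ge1$, we have $\kappa\le4(\omega/\omega_0)^2$, independently of the temperature. Define $U$ as in Section~II with $\beta/L$ in place of $\beta$, so that $1/\kappa\preceq\nabla^2U\preceq1$. The thermal distribution lives on closed paths of period $L$ with a free base point, weighted by $\exp[-\int_0^LU(X_t)dt]$. Its one-time marginal is the normalized diagonal of the density matrix.

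\medskip\noindent\textbf{Theorem 3.} \emph{For $0<\epsilon<1/4$, a closed path within $\epsilon$ of the thermal distribution can be drawn with an expected number of calls at most}
\begin{equation}\label{eq:thermal}
C_\zeta\,\kappa L\,d^{1/3}(\kappa Ld/\epsilon)^\zeta\qquad\text{or}\qquad C\kappa L\,d^{3/5}\log^C(\kappa Ld/\epsilon).
\end{equation}
\medskip

Consider the $2L$ beads $y_j=X_{j/2}$, indexed cyclically. Their exact distribution is $\mu\propto e^{-\Psi}$, where
\[
\Psi(y)=\sum_j\left[|y_{j+1}-y_j|^2+\Phi_{1/2}(y_j,y_{j+1})\right]
\]
and $\Phi$ is defined in Eq.~(\ref{eq:Phi}). A \emph{half-sweep} holds the beads of one parity fixed and redraws the $L$ unit segments between them. Successive half-sweeps alternate the parity. We first analyze exact half-sweeps. Entropy contraction for log-concave Gibbs samplers is known \cite{Asc24}, and we give a short argument for the case at hand.

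Along a displacement $k$, the second variation of the kinetic plus potential action is at least
\[
\int_0^L\left(|\dot k|^2+\kappa^{-1}|k|^2\right)dt\ge\frac1{4\kappa}\sum_j|k(j/2)|^2 ,
\]
because $|k(a)|^2\le\int_a^{a+1/2}(4|k|^2+|\dot k|^2)dt$. Integrating out the bridges by Pr\'ekopa's theorem, as in the Appendix, gives $\nabla^2\Psi\succeq1/(4\kappa)$. By Eq.~(\ref{eq:hess}), the even-even and odd-odd blocks of $\nabla^2\Psi$ are at least $3$, and the mixed block has norm at most $5$.

After the odd beads have been redrawn, the density of the chain relative to $\mu$ is a function $f$ of the even beads. The next half-sweep replaces it by $\tilde f=\E_\mu[f\,|\,y_{\rm odd}]$. The gradient of $\log\tilde f$ is the difference between the means of $\nabla_{\rm odd}\Psi$ under $\mu$ and under $f\mu$, both conditioned on $y_{\rm odd}$. Its norm is at most $5$ times the $W_2$ distance between these conditional laws. Apply Eq.~(\ref{eq:lsi}) to $\mu$, then to the conditional laws, and use the chain rule for relative entropy:
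\[
\KL(\tilde f\mu|\mu)\le2\kappa\,I(\tilde f\mu|\mu)\le\frac{100\kappa}3\left[\KL(f\mu|\mu)-\KL(\tilde f\mu|\mu)\right].
\]
Every half-sweep after the first thus reduces the relative entropy by a factor of at least $1+3/(100\kappa)$.

Since $0\le U(y)\le|y|^2/2$, Jensen's inequality gives $0\le\Psi\le C_1(dL+|y|^2)$ for a universal $C_1$. Start the chain from the Gaussian density proportional to $e^{-C_1|y|^2}$. This density is at most $C^{dL}e^{-\Psi}$, and exact half-sweeps preserve that bound. Strong convexity and $\Psi\ge0$ give $\int e^{-\Psi}dy\le\int e^{-\Psi/2}dy\le(16\pi\kappa)^{dL}$. The initial relative entropy is therefore at most $dL\log(C\kappa)$, and at every step
\[
\mathrm{Prob}(\Psi>B)\le(C\kappa)^{dL}e^{-B/2}.
\]
Put $\Lambda=\log(\kappa Ld/\epsilon)$. After $n_s=O(\kappa\Lambda)$ half-sweeps the beads are within $\epsilon/4$ of $\mu$, and one more half-sweep yields a whole path with the same accuracy. Except with probability $\epsilon/4$, we have $\Psi\le CdL\Lambda$ throughout.

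The cost of each segment is governed by its value $K_j$ of Eq.~(\ref{eq:K}). From $U\ge0$ and $\|\nabla^2U\|\le1$ we get $|\nabla U|^2\le2U$, and hence $U(y)\le2U(y')+|y-y'|^2$. Inserting this with $y'=X_t$ into Eq.~(\ref{eq:Phi}) gives
\[
\Phi_{1/2}(y,z)\ge\tfrac14U(y)-\tfrac12|y-z|^2-Cd .
\]
Since also $\Phi_{1/2}\ge0$, it follows that $\sum_jK_j^2\le C(dL+\Psi)$.

The actual algorithm draws each segment by Theorem~2, with error $c\epsilon/(Ln_s)$. It stops with an arbitrary output if $\sum_jK_j^2$ exceeds $C'dL\Lambda$, for a large constant $C'$. Coupling it step by step with the exact chain bounds the total error by $\epsilon$. In every half-sweep that is performed, concavity gives $\sum_jK_j^{2/3}\le CL(d\Lambda)^{1/3}$ and $\sum_jK_j^{4/5}\le CL(d\Lambda)^{2/5}$. Summing Eq.~(\ref{eq:main}) over segments and half-sweeps proves Theorem~3.

The average of a path function bounded by $1$ is obtained, with root mean square error $O(\epsilon)$, from $\epsilon^{-2}$ independent paths. For this class of potentials, Eq.~(\ref{eq:old}) can thus be replaced by
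\begin{equation}\label{eq:total}
\mathrm{Cost}\le C_\zeta\,\kappa L\,d^{1/3}\epsilon^{-2}(\kappa Ld/\epsilon)^\zeta ,
\end{equation}
with equilibration and discretization error included.

\section{Summary and conclusions}

For potentials with bounded Hessian, $\beta\hbar\omega\le1$, and endpoints on the thermal scale, the optimal cost of one independent Feynman-Kac path is $d^{1/3+o(1)}$ calls. The corresponding classical Boltzmann distribution, for the convex potentials used in the lower bound, costs only $d^{o(1)}$. Fixed-node schemes need on the order of $d^{1/2}$ nodes, whatever their formal order of convergence. Random slices do better because the fluctuating part of the quadrature error cancels between cells, and bending the bridges removes the part that is linear in the path. The L\'evy-Ciesielski construction then supplies any number of path variables without further calls.

The results have limits. The factor $d^{o(1)}$ comes from the classical sampler of Refs.~\onlinecite{OAI26,Guo26}, whose guarantee concerns calls and not running time. The lower bounds are worst-case statements for pinned paths, and we do not know whether the exponent $1/3$ in Theorem~3 is optimal for paths with a free base point. Equilibration at low temperature is proved only for strongly convex potentials. Finally, the Hessian bound excludes singular interactions such as the bare Lennard-Jones potential.

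\appendix
\section{Moment estimates for the path distribution}

We prove Eqs.~(\ref{eq:sde}), (\ref{eq:m1}), and (\ref{eq:m2}). For $0<\tau\le1$, the imaginary-time propagator is the free one multiplied by $e^{-\Phi_\tau}$, where
\begin{equation}\label{eq:Phi}
\Phi_\tau(y,z)=-\log\E\exp\left[-\int_0^\tau U(X_t)\,dt\right]
\end{equation}
and the mean is over the Brownian bridge from $y$ to $z$. As a function on $\R^{2d}$, it satisfies
\begin{equation}\label{eq:hess}
\|\nabla^2\Phi_\tau\|\le\tau .
\end{equation}
To see this, truncate the random series and let $\mathcal S(y,z,a)$ be the integral in Eq.~(\ref{eq:Phi}). Its second derivative in the direction $(y',z',a')$ is at most $\tau(|y'|^2+|z'|^2)+\tau^2|a'|^2/2$ in absolute value. Put $\mathcal Q=\tau(|y|^2+|z|^2)/2$. Then $\mathcal S+\mathcal Q+|a|^2/2$ is jointly convex. Marginals of log-concave functions are log-concave \cite{Pre73}, so $\Phi_\tau+\mathcal Q$ is convex. Also $\mathcal S-\mathcal Q$ is concave in $(y,z)$, so $\Phi_\tau-\mathcal Q$ is concave by H\"older's inequality. Both properties pass to the limit of the full series.

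Under $\pi$, the path is a Doob transform of Brownian motion. Its drift is $b_t=b(t,X_t)$, with
\[
b(t,y)=\frac{x'-y}{1-t}-\nabla_y\Phi_{1-t}(y,x').
\]
The Bloch equation for the propagator gives $\partial_tb+\frac12\Delta b+(\nabla b)b=\nabla U$. It\^o's formula and Eq.~(\ref{eq:hess}) yield Eq.~(\ref{eq:sde}), with $H_t=\nabla b(t,X_t)$.

The joint law of $X$ at finitely many times is the free one multiplied by $\exp(-\sum\Phi)$, with one term for each gap. By Eqs.~(\ref{eq:lip}) and (\ref{eq:hess}), its negative logarithm has Hessian at least $1/2$ in normal coordinates. It is therefore a $\sqrt2$-Lipschitz image of a standard Gaussian measure \cite{Caf00}. The Gaussian $L^p$ Poincar\'e inequality \cite{Pis86} then gives, for real functions $f$ of these coordinates,
\begin{equation}\label{eq:poin}
\|f^\circ\|_p\le C\sqrt p\,\|\nabla f\|_p,\qquad p\ge2 .
\end{equation}
Let $Y$ and $Y'$ be $\R^d$-valued functions with Lipschitz constants $l$ and $l'$. Applying Eq.~(\ref{eq:poin}) to the components of $Y$ with $p=2$, then to $|Y^\circ|$, and then to $Y\cdot Y'$, we obtain
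\begin{equation}\label{eq:vec}
\|Y^\circ\|_p\le Cl\,(\sqrt d+\sqrt p),\qquad\|(Y\cdot Y')^\circ\|_p\le C\sqrt p\,\left(l\|Y'\|_p+l'\|Y\|_p\right).
\end{equation}
The Lipschitz constants of $\nabla U(X_t)$, $X_t-X_s$, and $b_t$ are at most $1/2$, $|t-s|^{1/2}$, and $2(1-t)^{-1/2}$, respectively.

To control the means, put $m(t)=\E X_t$ and $\mathcal G=\sup_t\E|\nabla U(X_t)|$. Gaussian integration by parts gives
\[
m(t)=x+t(x'-x)-\int_0^1[\min(t,s)-ts]\,\E\nabla U(X_s)\,ds .
\]
Hence $\mathcal G\le|\nabla U(x)|+|x'-x|+\mathcal G/8+C\sqrt d$, so that $\mathcal G\le CK$ and $|\E b_t|=|m'(t)|\le CK$. Together with Eq.~(\ref{eq:vec}), these bounds prove Eq.~(\ref{eq:m1}) and the first two estimates in Eq.~(\ref{eq:m2}).

The Laplacian needs a separate argument, since we assume no bound on third derivatives. Let $v=t(1-t)$. By Eq.~(\ref{eq:hess}), $X_t$ has a density $e^{-F}$ with $3/(4v)\preceq\nabla^2F\preceq5/(4v)$. Put $f=\nabla U-\E\nabla U(X_t)$ and $Z=\Delta U-f\cdot\nabla F$, evaluated at $X_t$. The vectors $f$ and $\nabla F$ have mean zero and Lipschitz constants at most $\sqrt v$ and $5/(4\sqrt v)$ in normal coordinates. Equation~(\ref{eq:vec}) therefore gives $\|(f\cdot\nabla F)^\circ\|_p\le CR_p$.

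For $|\theta|\le1/2$, the map $y\mapsto y+\theta f(y)$ is a diffeomorphism. Changing variables, and using $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, we find
\[
1=\E\left[e^{F(X_t)-F(X_t+\theta f)}\det(1+\theta\nabla^2U)\right]\ge\E\exp\left(\theta Z-\theta^2|f|^2/v-\theta^2d\right).
\]
By the first bound in Eq.~(\ref{eq:vec}), $\E\exp(\theta^2|f|^2/v)\le\exp(C\theta^2d)$ for $|\theta|\le c$. The Cauchy-Schwarz inequality now gives $\E e^{\theta Z/2}\le e^{C\theta^2d}$ in that range, and hence $\|Z\|_p\le C(\sqrt{pd}+p)\le CR_p$. Since $\Delta U=Z+f\cdot\nabla F$, the last estimate in Eq.~(\ref{eq:m2}) follows.

\end{document}
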